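# Tracking by active constraints: a short proof and the sharp form of the Bressan–Wang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan and Wang stated that a system controlled by moving constraints can slowly track every solution of an associated first-order differential inclusion, provided a certain cone depends continuously on the state. We give a short proof of the tracking theorem, using one small-amplitude expansion, a scaling symmetry and a nearest-point argument. We also show that the printed hypothesis needs a correction: continuity of the cone is not enough, even for mechanical systems. The theorem holds for a given modulus of continuity if and only if that modulus satisfies Osgood's condition.

## 1. Introduction

### Setting

Write $x=(q,u)\in\mathbb R^n\times\mathbb R^m$, where $u$ is the control, and let $p\in\mathbb R^n$ be the momentum. We study the system

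$$
\dot q=A(x)p+K(x)\dot u,\qquad
\dot p=-\tfrac12B(x)[p,p]-C(x)[p,\dot u]+D(x)[\dot u,\dot u].\tag{1}
$$

Here $A,K$ are matrices and $B,C,D$ are $\mathbb R^n$-valued bilinear maps. Throughout, all five are locally Lipschitz in $x$. Put

$$
\Gamma(x)=\overline{\rm co}\,\{A(x)D(x)[w,w]:w\in\mathbb R^m\},\qquad
\Gamma_1(x)=\{\xi\in\Gamma(x):|\xi|\le1\}.
$$

A *reference path* is an absolutely continuous map $x^*=(q^*,u^*):[0,1]\to\mathbb R^{n+m}$ such that

$$
\gamma(s):=\dot q^*(s)-K(x^*(s))\,\dot u^*(s)\in\Gamma(x^*(s))\quad\text{for a.e. }s.
$$

It is *trackable* if for every $\varepsilon>0$ there are $\delta,T>0$, a smooth control $u$ on $[0,T]$ with $u(0)=u^*(0)$, and an increasing diffeomorphism $\psi:[0,T]\to[0,1]$ with the following property. Whenever $q(0)=q^*(0)$ and $|p(0)|<\delta$, the solution of (1) exists on $[0,T]$ and satisfies

$$
\max_t|p(t)|<\varepsilon,\qquad \max_t|x(t)-x^*(\psi(t))|<\varepsilon.\tag{2}
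$$

### Previous work

The main theorem of Bressan and Wang [1, Theorem 1] states that every reference path is trackable under the following hypothesis.

**(H)** The first derivatives of $K$ are locally Lipschitz, and $\Gamma_1$ is continuous in the Hausdorff distance $d_H$.

Their proof has two stages. The first replaces the reference path by a smooth one, using an approximate selection theorem, chattering controls and two contraction estimates. The second tracks the smooth path, using a logarithmic time change, high-frequency averaging and a third contraction estimate.

I know of no other proof, and of no correction to the statement. In related work, Bressan and Rampazzo [2] treat an inclusion in phase space, and Barbero-Liñán and Sigalotti [3] prove tracking results for systems controlled by forces.

### The printed statement is false

Take $n=m=2$, $A=I$, $B=C=K=0$, and

$$
\ddot q_1=\dot u_1^2+|q_2|\,\dot u_2^2,\qquad
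\ddot q_2=2|q_2|^{3/2}\,\dot u_2^2.\tag{3}
$$

The coefficients are locally Lipschitz. At every point, including those with $q_2=0$, the cone $\Gamma$ is the sector spanned by $(1,0)$ and $(1,2\sqrt{|q_2|})$. So (H) holds, and $q^*(s)=(s,s^2)$, $u^*=0$ is a reference path. But by uniqueness for the second equation, every motion from rest at the origin has $q_2\equiv0$. Hence this path is not trackable.

The theorem therefore cannot be proved exactly as printed. We prove its full conclusion under the weakest possible condition on the modulus of continuity of the cone.

### Results

A *modulus* is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1dr/\omega(r)=\infty$. Examples are $\omega(r)=Lr$, and $\omega(r)=Lr\log(1/r)$ for small $r$. Our replacement for (H) is:

**(O)** On each compact set, $d_H(\Gamma_1(x),\Gamma_1(y))\le\omega(|x-y|)$ for some Osgood modulus $\omega$.

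Deleting the word "Osgood" gives back the cone assumption in (H). In fact, a one-sided bound along the path is enough.

**Theorem 1.** *Let $x^*$ be a reference path. Suppose there are $r_0>0$, $k\in L^1(0,1)$ and an Osgood modulus $\omega$ such that, for a.e. $s$,*

$$
\operatorname{dist}(\gamma(s),\Gamma(y))\le k(s)\,\omega(|y-x^*(s)|)
\quad\text{whenever }|y-x^*(s)|\le r_0.\tag{4}
$$

*Then $x^*$ is trackable. In particular, under (O) every reference path is trackable (take $k=|\gamma|$).*

**Proposition 2.** *For every modulus $\omega$ that is not Osgood, there is a system satisfying (H), whose $\Gamma_1$ has modulus $\omega$, and which has a reference path that is not trackable.*

The main contribution is the proof of Theorem 1, which is all of Section 2. It replaces both stages of the original argument and needs no derivatives of $K$. Its only outside tools are continuous dependence for ordinary differential equations and Lebesgue's theorem on derivatives of monotone functions.

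Section 3 proves Proposition 2 and gives a mechanical counterexample. Section 4 proves the corrected form of the companion result on exact terminal points [1, Theorem 2]. Neither section is needed for Theorem 1.

Two remarks show how much of [1] is covered by Theorem 1.

* **The original averaging result is a special case.** Suppose $\gamma=A(x^*)D(x^*)[w,w]$ for some $w\in L^2(0,1)$. Then (4) holds with $\omega(r)=r$ and $k$ a multiple of $|w|^2$, with no assumption on $\Gamma$. This includes the smooth paths of [1, Section 4]. Trackability also passes to uniform limits of paths with a common initial point. So every path to which the original argument validly applies is covered.

* **If $n=1$ or $m=1$, the theorem holds as printed,** because (H) then implies (O). For $n=1$ there are only four closed convex cones, so a continuous $\Gamma$ is constant. For $m=1$, $\Gamma$ is the ray spanned by a locally Lipschitz field $g$, and continuity makes $\{g=0\}$ open and closed. Thus either $g\equiv0$ or $g/|g|$ is locally Lipschitz.

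The nearest-point argument is adapted from the theory of flow-invariant sets of Bony, Brezis and Redheffer [4–6]. Small-amplitude maneuvers and time scaling are standard tools in mechanical control [7]. The counterexamples are in the spirit of Pliś's example that relaxation fails for merely continuous inclusions; see [8, Chapter 2].

## 2. Proof of Theorem 1

An *input* is a function $\dot u\in C_c^\infty((0,T);\mathbb R^m)$. A concatenation of inputs is again an input. Given an input, (1) is a locally Lipschitz equation for $(x,p)$, and we call its solutions *motions*. A motion starts *from rest* if $p(0)=0$.

Every motion can be *slowed down*: if $(x(t),p(t))$ is a motion, so is

$$
(x(\theta t),\ \theta p(\theta t)),\qquad 0\le t\le T/\theta,
$$

for each $\theta>0$. This is because the first right-hand side in (1) is linear in $(p,\dot u)$ and the second is quadratic. Slowing down preserves the path and makes the momentum as small as we like.

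For $w\in\mathbb R^m$ define the *basic fields*

$$
f_w(x)=(K(x)w,\ w),\qquad g_w(x)=(A(x)D(x)[w,w],\ 0).
$$

The closed convex cone they generate at $x$ is

$$
F(x)=\{(K(x)w+\xi,\ w):w\in\mathbb R^m,\ \xi\in\Gamma(x)\}.
$$

### Step 1. Small kicks

**Lemma A.** *For each basic field $X$ there are inputs on $[0,1]$, depending continuously on $h\ge0$ in the uniform norm, whose motions from rest at $y$ satisfy*

$$
x(1)=y+hX(y)+O(h^{3/2}),\qquad \max_t|x(t)-y|=O(h^{1/2})
$$

*as $h\to0$, uniformly for $y$ in compact sets.*

We call such a motion a *kick of size $h$ along $X$*.

*Proof.* Fix a real function $\phi$ with $\phi(0)=0$ and $\dot\phi\in C_c^\infty(0,1)$. For small $a\ge0$, the input $a\dot\phi\,w$ turns (1) into

$$
\begin{aligned}
\dot x&=(A(x)p,0)+a\dot\phi\,f_w(x),\\
\dot p&=-\tfrac12B(x)[p,p]-a\dot\phi\,C(x)[p,w]+a^2\dot\phi^2D(x)[w,w].
\end{aligned}
$$

For $a=0$ the solution is the constant $(y,0)$. By Gronwall's inequality, for small $a$ the solution exists on $[0,1]$, with $x-y=O(a)$ and $p=O(a)$. The second equation improves the latter bound to $p=O(a^2)$. The two equations then give

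$$
x(t)=y+a\phi(t)f_w(y)+O(a^2),\qquad
p(t)=a^2D(y)[w,w]\int_0^t\dot\phi^2+O(a^3).
$$

Insert these into the first equation and integrate, substituting $r=a\phi(t)$ in the term containing $f_w$. Since $A$ and $f_w$ are locally Lipschitz,

$$
x(1)=y+\int_0^{a\phi(1)}f_w\big(y+rf_w(y)\big)\,dr+c\,a^2g_w(y)+O(a^3),
\qquad c=\int_0^1(1-t)\dot\phi^2\,dt.
$$

For $X=f_w$, choose $\phi(1)=1$ and $a=h$. For $X=g_w$, choose a bump $\phi$ with $\phi(1)=0$ and $c=1$, and take $a=\sqrt h$. ∎

### Step 2. Restarting from rest

Fix $\varepsilon\in(0,r_0]$. A *clock* is a smooth nondecreasing map $\sigma:[0,T]\to[0,1]$ that is constant near each end. A *run* is a motion from rest together with a clock such that

$$
|x(t)-x^*(\sigma(t))|<\varepsilon\qquad\text{for all }t\in[0,T].
$$

We say that the run goes from $(x(0),\sigma(0))$ to $(x(T),\sigma(T))$. Its final momentum is unrestricted. Slowing down a run, together with its clock, gives a run with the same ends. Define

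$$
R_s=\text{the closure of }\{y:\text{some run goes from }(x^*(0),0)\text{ to }(y,s)\}.
$$

The zero input shows that $x^*(0)\in R_0$. Our aim is to show that $R_1\neq\emptyset$.

**Lemma B.** *If $y\in R_s$ and some run goes from $(y,s)$ to $(y',s')$, then $y'\in R_{s'}$.*

*Proof.* Take runs from $(x^*(0),0)$ to $(y_j,s)$ with $y_j\to y$. Slow them down so that their final momenta tend to $0$. Continue each with the input and clock of the given run. By continuous dependence on initial data, these continuations converge uniformly to the given run. So for large $j$ the concatenations are runs, and their endpoints tend to $(y',s')$. ∎

### Step 3. The nearest point

The matrix $K$ is locally Lipschitz, and concavity gives $r\le r_0\,\omega(r)/\omega(r_0)$ for $r\le r_0$. Hence (4) implies, for a.e. $s$,

$$
\operatorname{dist}(\dot x^*(s),F(y))\le k_1(s)\,\omega(|y-x^*(s)|)
\quad\text{whenever }|y-x^*(s)|\le r_0,\tag{5}
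$$

where $k_1=k+{\rm const}\cdot|\dot u^*|\in L^1$. With the convention that the distance to the empty set is infinite, put

$$
d(s)=\min\{\varepsilon/2,\ \operatorname{dist}(x^*(s),R_s)\}.
$$

Then $d(0)=0$. Whenever $d(s)<\varepsilon/2$, let $y\in R_s$ be a point nearest to $x^*(s)$. We apply Lemma B to two kinds of run from $(y,s)$.

*Stand still and advance the clock.* If $s'\ge s$ and $\int_s^{s'}|\dot x^*|\le\varepsilon/2$, the zero input gives a run from $(y,s)$ to $(y,s')$. Thus $y\in R_{s'}$, and

$$
d(s')\le|x^*(s')-y|,\qquad\text{with equality at }s'=s.\tag{6}
$$

*Stop the clock and kick.* A small kick along a basic field $X$, with the clock fixed at $s$, is a run. Its endpoint $y+hX(y)+o(h)$ lies in $R_s$, so it is no nearer to $x^*(s)$ than $y$ is. Letting $h\to0$ gives $(x^*(s)-y)\cdot X(y)\le0$. This inequality passes to nonnegative combinations and to limits, so

$$
(x^*(s)-y)\cdot\xi\le0\qquad\text{for all }\xi\in F(y).\tag{7}
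$$

Now $d(s')\le d(s)+\int_s^{s'}|\dot x^*|$ for all $s\le s'$. This follows from (6) when (6) applies, and from $d\le\varepsilon/2$ otherwise. Thus $d(s)-\int_0^s|\dot x^*|$ is nonincreasing. By Lebesgue's theorem on monotone functions, $d'$ exists a.e., is integrable, and satisfies $d(s)\le\int_0^sd'$.

Take $s\in(0,1)$ at which $d$ and $x^*$ are differentiable and (5) holds. If $d(s)$ equals $0$ or $\varepsilon/2$, then $d$ has an extremum at $s$, so $d'(s)=0$. Otherwise (6), (7) and (5), in this order, give

$$
d'(s)\le\frac{x^*(s)-y}{|x^*(s)-y|}\cdot\dot x^*(s)
\le\operatorname{dist}(\dot x^*(s),F(y))
\le k_1(s)\,\omega(d(s)).
$$

Therefore $d(s)\le\int_0^sk_1\,\omega(d)$ for all $s$.

We finish with Osgood's uniqueness argument. For $\eta>0$, the function $E(s)=\eta+\int_0^sk_1\omega(d)$ satisfies $E\ge d$ and $E'\le k_1\omega(E)$. Hence

$$
\int_\eta^{d(1)}\frac{dr}{\omega(r)}\le\int_\eta^{E(1)}\frac{dr}{\omega(r)}\le\|k_1\|_{L^1}.
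$$

Letting $\eta\to0$ forces $d(1)=0$. In particular, $R_1\ne\emptyset$.

### Step 4. Conclusion

Since $R_1\neq\emptyset$, there is a run from $(x^*(0),0)$ whose clock ends at $1$. Slow it down until $\max|p|<\varepsilon$. For small $\mu>0$, the map

$$
\psi(t)=(1-\mu)\sigma(t)+\mu t/T
$$

is an increasing diffeomorphism of $[0,T]$ onto $[0,1]$, and (2) holds by uniform continuity of $x^*$. By continuous dependence, the strict inequalities (2) persist, with the same control, for all sufficiently small $p(0)$. This proves Theorem 1. ∎

## 3. Sharpness

*Proof of Proposition 2.* Generalize (3) to

$$
\ddot q=\dot u_1^2\,(1,0)+\dot u_2^2\,|q_2|\,\big(1,\ \omega(|q_2|)\big).
$$

The function $r\omega(r)$ is locally Lipschitz, because concavity gives $0\le r\omega'(r)\le\omega(r)$ a.e. The cone $\Gamma$ is the sector spanned by $(1,0)$ and $(1,\omega(|q_2|))$, whose angle is $\arctan\omega(|q_2|)$. Since $\omega$ is subadditive, $\Gamma_1$ has modulus $\omega$. So (H) holds.

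Let $c=\int_0^1dr/\omega(r)<\infty$, and define $b(s)$ by $\int_0^{b(s)}dr/\omega(r)=cs$. Then $\dot b=c\,\omega(b)$, so $q^*(s)=(cs,b(s))$, $u^*=0$ is a reference path. It starts at the origin and ends at height $q_2=1$. By uniqueness, every motion from rest at the origin has $q_2\equiv0$. ∎

**A mechanical counterexample.** Restricting to Lagrangian systems does not rescue (H). Consider the kinetic energy

$$
\tfrac12|\dot q|^2+e^{q_1}\dot u_1^2+e^{W(q)}\dot u_2^2,
$$

where $W(0,q_2)=0$ and, for $q_1\ne0$,

$$
W=\tfrac13q_1^3+8q_1^5\chi(\zeta),\qquad \zeta=q_2/q_1^2,\qquad
\chi(\zeta)=\frac{\zeta^2}{1+\zeta^2}.
$$

The functions $\zeta^i\chi^{(j)}(\zeta)$ with $0\le i\le j\le2$ are bounded. So the derivatives of $W$ up to order two are $O(|q_1|)$ as $q_1\to0$, and $W\in C^2$. The equations of motion are

$$
\ddot q=\dot u_1^2\,e^{q_1}(1,0)+\dot u_2^2\,e^W\nabla W,\qquad
\nabla W=q_1^2\big(1+8q_1^2(5\chi-2\zeta\chi'),\ 8q_1\chi'\big).
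$$

Since $5\chi-2\zeta\chi'\ge0$, the slope $\kappa$ of $\nabla W$ extends continuously by $0$ to the line $q_1=0$. The cone $\Gamma$ is spanned by $(1,0)$ and $(1,\kappa)$, so (H) holds.

On the parabola $q_2=q_1^2$ we have $\kappa=4q_1/(1+12q_1^2)\ge2q_1$ for $0\le q_1\le1/4$. Thus $q^*(s)=(s/4,s^2/16)$, $u^*=0$ is a reference path. But $\partial W/\partial q_2=0$ on $q_2=0$, so motions from rest at the origin never leave that line.

**The gap in the original argument.** It lies in Step 4 of the proof of Lemma 1 in the arXiv version of [1]. In the formula for $\mathcal PQ^\lambda-Q^\lambda$, the coefficients $A,D$ are evaluated at $q^\lambda$, whereas the definition of $Q^\lambda$ requires evaluation at $Q^\lambda$. The omitted difference has a Lipschitz constant of order $\max_i|\mathbf w_i|^2$, which can blow up as the approximation is refined.

## 4. Reaching the terminal point exactly

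Following [1], call $z$ *normally reachable along $x^0$* if there are reference paths $x^\lambda$, for $\lambda$ near $0\in\mathbb R^{n+m}$, such that:

* they have a common initial point $\bar x$ and depend continuously on $\lambda$ in $W^{1,1}$;
* $x^0(1)=z$, and $\lambda\mapsto x^\lambda(1)$ has an invertible differential at $0$.

Theorem 2 of [1] asserts the following result under (H). That version also fails for (3), as the family $x^\lambda(s)=((2+\lambda_1)s,\,(1+\lambda_2)s^2,\,\lambda_3s,\,\lambda_4s)$ shows.

**Theorem 3.** *Assume (O), and let $z$ be normally reachable along $x^0$. For every $\varepsilon>0$ there is $\delta>0$ such that, for each $p(0)$ with $|p(0)|<\delta$, some smooth control gives a motion from $\bar x$ with $x(T)=z$ that satisfies (2) for $x^*=x^0$ and some increasing diffeomorphism $\psi$.*

*Proof.* **Reduction.** As in [1], we use Brouwer's theorem. After a linear change of $\lambda$, we can choose a ball $\Lambda=\{|\lambda|\le\rho\}$ on which

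$$
|x^\lambda(1)-z-\lambda|\le\rho/2,\qquad \|x^\lambda-x^0\|_\infty\le\varepsilon/2.
$$

Put $\beta=\min\{1,\rho/2,\varepsilon/2\}$. It suffices to find inputs on a common interval, continuous in $\lambda\in\Lambda$, and one clock $\sigma$ going from $0$ to $1$, whose motions $\tilde x^\lambda$ from rest at $\bar x$ satisfy

$$
|\tilde x^\lambda(t)-x^\lambda(\sigma(t))|<\beta\qquad\text{for all }t,\lambda.\tag{8}
$$

Indeed, $\Lambda$ is compact, so Step 4 above applies uniformly in $\lambda$ and preserves (8). For each small $p(0)$, the map $\lambda\mapsto\lambda+z-\tilde x^\lambda(T)$ then sends $\Lambda$ continuously into itself. At a fixed point, $\tilde x^\lambda(T)=z$.

**Choosing directions.** Let $\Omega$ be a closed ball containing the $1$-neighborhoods of all the paths $x^\lambda$, $\lambda\in\Lambda$. As for (5), there is an Osgood modulus $\omega$ with

$$
\operatorname{dist}(\xi,F(y))\le|\xi|\,\omega(|x-y|)
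\qquad(x,y\in\Omega,\ \xi\in F(x)).\tag{9}
$$

Projection onto a closed convex cone does not increase norms, so (9) makes $\operatorname{dist}(\xi,F(y))$ continuous in $(y,\xi)$. Put $L=\max_\lambda\int_0^1(1+|\dot x^\lambda|)$. By the Osgood condition we can fix $\eta>0$ so small that the function

$$
G(e)=\int_0^e\frac{dr}{\omega(r)+2\eta}
$$

satisfies $G(\beta/2)>L$.

At each $(y,\xi)$ with $y\in\Omega$ and $|\xi|\le1$, some nonnegative combination of basic fields satisfies

$$
\Big|\xi-\sum_ic_iX_i(y)\Big|<\operatorname{dist}(\xi,F(y))+\eta.\tag{10}
$$

The same combination works nearby. A finite partition of unity therefore gives basic fields $X_1,\dots,X_M$ and continuous functions $c_i(y,\xi)\ge0$ for which (10) holds at all such points.

**A chain of kicks.** For large $J$, put

$$
s_j=\frac jJ,\qquad x_j=x^\lambda(s_j),\qquad
\ell_j=\int_{s_j}^{s_{j+1}}(1+|\dot x^\lambda|),\qquad
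\xi_j=\frac{x_{j+1}-x_j}{\ell_j}.
$$

These depend continuously on $\lambda$. Also $\max_j\ell_j\to0$ uniformly in $\lambda$ as $J\to\infty$, because $\{\dot x^\lambda\}$ is compact in $L^1$.

Start at $y_0=\bar x$. Obtain $y_{j+1}$ from $y_j$ by successive kicks along $X_1,\dots,X_M$ of sizes $\ell_jc_i(y_j,\xi_j)$. For the moment, reset $p$ to $0$ before each kick. As long as $y_j\in\Omega$, Lemma A gives

$$
y_{j+1}=y_j+\ell_j\sum_ic_i(y_j,\xi_j)X_i(y_j)+O(\ell_j^{3/2}),
$$

uniformly in $j$, $J$ and $\lambda$.

Let $e_j=|y_j-x_j|$. Integrating (9), and using that $F(y_j)$ is a convex cone, gives

$$
\operatorname{dist}(\xi_j,F(y_j))\le\omega(e_j+\ell_j)\le\omega(e_j)+\omega(\ell_j).
$$

So for large $J$, (10) yields

$$
e_{j+1}\le e_j+\ell_j\big(\omega(e_j)+2\eta\big).
$$

Since $G$ is increasing and concave, this implies $G(e_{j+1})\le G(e_j)+\ell_j$. By induction, $G(e_j)\le\sum_{i<j}\ell_i\le L$, and so $e_j<\beta/2$ and $y_j\in\Omega$ for all $j$.

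Let the clock go from $s_j$ to $s_{j+1}$ during the $j$-th group of kicks. These kicks stay within $O(\ell_j^{1/2})$ of $y_j$. Hence the chain satisfies (8) for large $J$.

**Removing the resets.** Fix such a $J$, and keep the inputs of the finitely many kicks. Join them one at a time as in Lemma B, slowing down everything before the next kick by a factor independent of $\lambda$. Continuous dependence is uniform on the compact set $\Lambda$. By induction, each initial part of the chain can thus be replaced by true motions that satisfy (8) and whose endpoints are as close as we like, uniformly in $\lambda$, to those of that part. The final inputs are concatenations of slowed kick inputs, so they are continuous in $\lambda$. ∎
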